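\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{Reconstruction of the Newton polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In 1975 V.~I.~Arnold asked whether the Newton polyhedron and the principal
part of a non-degenerate function can be recovered from its singularity. We
show that, in any number $n$ of variables, the part of the polyhedron where
all coordinates are at least 1 is an analytic invariant. So are the weights,
the degree, and the polynomial of every facet on which the function has degree
at least 6 in each variable. For every $n \geq 4$ we show that the whole
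polyhedron is not an invariant, even for singularities of multiplicity three
and even up to modifications which preserve the Newton number.
\end{abstract}

\section*{Introduction}

M.~Kobayashi \cite{Kobayashi} and W.~Ebeling \cite{Ebeling} obtain Arnold's
strange duality, and its extension to complete intersections, from a polar
duality of Newton polyhedra. Their construction starts from a Newton diagram,
which depends on a choice of coordinates. This choice matters: the type
$W_{1,0}$ occurs in \cite{Ebeling} with two diagrams, and they lead to two
different duals. Which part of a Newton diagram belongs to the singularity
itself? This is Problem 1975-2 in Arnold's list \cite{Arnold}. It asks whether
the Newton polyhedron of a non-degenerate function of multiplicity at least
three, and the terms on its faces, can be reconstructed from the function. The
next problem of the list, on stable non-degeneracy, has recently been solved
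by M.~McLean and I.~Smith \cite{MS}.

K.~Saito \cite{KSaito} proved that the weights of a weighted homogeneous
isolated singularity of multiplicity at least three are unique. For plane
curves the relation between the diagram and the singularity is well
understood, see \cite{GLP, BMP}. G.~Braun and A.~N\'emethi \cite{BN} recover
the diagram of a surface singularity, up to certain moves, from its link,
provided that the link is a rational homology sphere. In higher dimensions
many invariants can be computed from the polyhedron
\cite{Kouchnirenko, Varchenko76, MSaito, Howald}, and D.~Kerner \cite{Kerner}
has studied what the diagrams in all coordinate systems together determine.
We know of no general result in the opposite direction.

In this paper we treat Arnold's problem in any number $n$ of variables. Up to
a permutation of the coordinates, the singularity determines the intersection
of the polyhedron with $[1,\infty)^n$ (Theorem~\ref{thm:inner}). Our main
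result (Theorem~\ref{thm:main}) says that it also determines the hyperplane of
every {\em thick} facet, and the polynomial on this facet up to a weighted
homogeneous substitution. A facet is thick, for example, if its polynomial has
degree at least 6 in each variable. This bound does not depend on $n$, and the
singularity need not be isolated. On the other hand, for every $n \geq 4$ we
construct an isolated singularity of multiplicity three with two Newton
polyhedra which cannot be joined by modifications preserving the Newton number
(Theorem~\ref{thm:example}). So for $n \geq 4$ the answer to Arnold's question
is negative in general, and the failure is confined to facets which stay close
to a coordinate hyperplane.

The proofs use retractions of valuations (cf.\ \cite{JM}). We bound the loss
in the order of the function under one retraction, and then retract back and
forth between the two coordinate systems. The counterexample is based on a
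substitution of J.~Stevens \cite{Stevens}. We do not know whether the bound 6
is optimal, nor whether Theorem~\ref{thm:example} has an analogue for $n=3$.

\section{Newton diagrams}
\label{Sect1}

Let $\OO$ be the ring of germs of analytic functions on $(\CC^n,0)$. We denote
by $e_1, \ldots, e_n$ the standard basis of $\RR^n$, by
$\langle \ , \ \rangle$ the scalar product, and put $\one := (1,\ldots,1)$. A
{\em weight} is a vector $w \in \RR^n$ with positive coordinates.

Let $x=(x_1,\ldots,x_n)$ be a coordinate system and let
$f = \sum a_p x^p \in \OO$, $f \neq 0$, $f(0)=0$. The {\em Newton polyhedron}
$\Gamma_x(f)$ is the convex hull of the sets $p+\RR^n_+$ with $a_p \neq 0$.
Its compact faces form the {\em Newton diagram}. The {\em face of weight} $w$
is the compact face on which $\langle w, \cdot \rangle$ is minimal. A {\em
facet} is a face of dimension $n-1$. A compact facet determines its weight up
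to a factor. The polyhedron is {\em convenient} if it meets all coordinate
axes. For a compact face $\sigma$ we put
$f_\sigma := \sum_{p \in \sigma} a_p x^p$.

\addvspace{3mm}

\noindent {\bf Definition }(cf.\ \cite{Kouchnirenko}) The germ $f$ is {\em
non-degenerate in} $x$ if, for each compact face $\sigma$ of $\Gamma_x(f)$,
the polynomials $x_i \, \partial f_\sigma / \partial x_i$, $i=1,\ldots,n$, do
not vanish simultaneously at any point of $(\CC^\ast)^n$.

\addvspace{3mm}

Multiplying $f$ by a unit does not change $\Gamma_x(f)$, and it multiplies
each $f_\sigma$ by a constant. So comparing two non-degenerate functions with
isomorphic hypersurface germs amounts to comparing two coordinate systems in
which one germ $f$ is non-degenerate.

\addvspace{3mm}

\noindent {\bf Definition } Let $\sigma$ be the face of weight $w$ and let $K$
be the set of indices $j$ with $w_j > \min_i w_i$. We call $\sigma$ {\em
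thick} (for $w$) if at least one of the following conditions holds:
\begin{itemize}
\item[a)] There is a point $p \in \sigma$, not necessarily integral, with
$p_j > 1$ for all $j \in K$.
\item[b)] For each $j \in K$ there is a point $p \in \sigma$ with
$p_j \geq 6$.
\end{itemize}

For example, if $\Gamma$ is any convenient Newton polyhedron, then all compact
facets of $6\Gamma$ are thick.

Condition a) is the useful one for small $n$. For $n=3$, a face $\sigma$ which
violates it lies in a half-space $p_j \leq 1$ or $p_i+p_j \leq 2$, $i \neq j$.
To see this, assume that $K \subset \{1,2\}$. By convexity we have
$\lambda_1(p_1-1)+\lambda_2(p_2-1) \leq 0$ on $\sigma$ for some
$\lambda_1,\lambda_2 \geq 0$, not both zero. A vertex with $p_1 \geq 2$ forces
$\lambda_1 \leq \lambda_2$, and a vertex with $p_2 \geq 2$ forces
$\lambda_2 \leq \lambda_1$. If both occur, then $p_1+p_2 \leq 2$ on $\sigma$.

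\section{Change of coordinates}
\label{Sect2}

A coordinate system $x$ and a weight $w$ define a valuation of $\OO$:
$$ v_{x,w}\Bigl(\sum b_p x^p\Bigr) :=
\min \{ \langle w,p \rangle \, | \, b_p \neq 0 \}. $$
We call such a valuation {\em $x$-monomial}. The {\em initial form} $\bar{g}$
of a germ $g \neq 0$ is the sum of its terms of lowest weight. We write
$v' \leq v$ if $v'(g) \leq v(g)$ for all $g \in \OO$.

Let $y$ be a second coordinate system. If $v$ is $x$-monomial, then
\begin{equation} \label{eq:linear}
v(y_i) \leq v(x_j) \quad \mbox{whenever} \quad
\frac{\partial y_i}{\partial x_j}(0) \neq 0 .
\end{equation}
Since the Jacobian determinant does not vanish, we can renumber the $y_i$ so
that $\frac{\partial y_i}{\partial x_i}(0) \neq 0$ for all $i$. We then say
that $y$ is {\em numbered according to} $x$.

\begin{lemma} \label{lem:both}
Let $y$ be numbered according to $x$. If $v=v_{x,w}$ is also $y$-monomial,
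then $v = v_{y,w}$, and the initial forms $\bar{y}_1,\ldots,\bar{y}_n$ define
a weighted homogeneous automorphism of $\CC^n$.
\end{lemma}

\noindent {\em Proof. } By (\ref{eq:linear}) we have $v(y_i) \leq v(x_i)$ for
all $i$. Exchanging $x$ and $y$ and using a suitable numbering, we get
$\sum v(x_i) \leq \sum v(y_i)$. Hence $v(y_i)=w_i$. The graded ring associated
with $v$ is the polynomial ring in the initial forms of either coordinate
system. This proves Lemma~\ref{lem:both}.

\addvspace{3mm}

\noindent {\bf Definition }(cf.\ \cite{JM}) Let $v$ be $x$-monomial. The {\em
retraction} $r_y(v)$ is the $y$-monomial valuation with weight
$(v(y_1),\ldots,v(y_n))$.

\addvspace{3mm}

We have $r_y(v) \leq v$, with equality if and only if $v$ is $y$-monomial. The
following lemma is the only place in the proofs of Theorems~\ref{thm:inner}
and~\ref{thm:main} where non-degeneracy is used.

\begin{lemma} \label{lem:key}
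Let $f$ be non-degenerate in $y$, let $v$ be $x$-monomial, and let
$v':=r_y(v)$. Put $\xi_i := y_i \, \partial/\partial y_i$ and
$$ \delta := \max_{i,j} \, \bigl( v(x_j) - v(\xi_i x_j) \bigr). $$
Then $0 \leq v(f)-v'(f) \leq \delta$, and
\begin{align}
\delta & \leq \max_j \, \bigl( v(x_j)-v'(x_j) \bigr), \label{eq:max} \\
\delta & \leq \sum_j v(x_j) - \sum_i v(y_i). \label{eq:sum}
\end{align}
\end{lemma}

\noindent {\em Proof. } Since $v$ is $x$-monomial, we have
$v(\partial g/\partial x_j) \geq v(g)-v(x_j)$ for all $g \in \OO$. From
$\xi_i = \sum_j (\xi_i x_j) \, \partial/\partial x_j$ we get
\begin{equation} \label{eq:xi}
v(\xi_i g) \geq v(g) - \delta .
\end{equation}
The vector field $\xi_i$ multiplies each monomial in $y$ by a constant.
Therefore
\begin{equation} \label{eq:xi'}
v(\xi_i g) \geq v'(\xi_i g) \geq v'(g).
\end{equation}

Let $\tau$ be the face of $\Gamma_y(f)$ of weight $(v(y_1),\ldots,v(y_n))$.
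The initial forms $\bar{y}_k$ with respect to $v$ are non-zero polynomials in
$x$. Choose a point of $\CC^n$ at which none of them vanishes. Its image under
$\bar{y} = (\bar{y}_1,\ldots,\bar{y}_n)$ lies in $(\CC^\ast)^n$. By
non-degeneracy, there is an index $i$ such that the polynomial
$(\xi_i f_\tau)(\bar{y})$ does not vanish at this point. This polynomial is
the component of weight $v'(f)$ of $\xi_i f$. Hence $v(\xi_i f) = v'(f)$, and
(\ref{eq:xi}) gives $v(f)-v'(f) \leq \delta$.

Inequality (\ref{eq:max}) follows from (\ref{eq:xi'}) with $g=x_j$. By
Cramer's rule, $\partial x_j/\partial y_i$ is a unit times the minor
$\det (\partial y_k/\partial x_l)_{k \neq i,\, l \neq j}$. Therefore
$$ v(\xi_i x_j) \geq v(y_i) + \sum_{k \neq i} v(y_k)
- \sum_{l \neq j} v(x_l), $$
which gives (\ref{eq:sum}). This proves Lemma~\ref{lem:key}.

\addvspace{3mm}

The bound for $v(f)-v'(f)$ given by (\ref{eq:sum}) is a form of the known
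inequality for log discrepancies which results from the toric resolution of a
non-degenerate function, cf.\ \cite{Varchenko76, Howald}. Combined with
(\ref{eq:linear}), it yields our first invariant.

\begin{theorem} \label{thm:inner}
Let $f$ be non-degenerate in $y$, let $x$ be an arbitrary coordinate system,
and let $y$ be numbered according to $x$. Then
$$ \Gamma_y(f) \cap [1,\infty)^n \subset \Gamma_x(f) \cap [1,\infty)^n. $$
If $f$ is also non-degenerate in $x$, then the two sets are equal.
\end{theorem}

\noindent {\em Proof. } Denote the two sets by $Q_y$ and $Q_x$, and let
$p \in Q_y$. Let $w$ be a weight, $v:=v_{x,w}$, and $w'_i := v(y_i)$. By
(\ref{eq:linear}) we have $w'_i \leq w_i$. Since $p_i \geq 1$,
Lemma~\ref{lem:key} gives
$$ \langle w,p \rangle \geq \langle w',p \rangle + \sum_i (w_i-w'_i)
\geq v_{y,w'}(f) + \sum_i (w_i-w'_i) \geq v_{x,w}(f). $$
This holds for every weight $w$. Hence $p \in \Gamma_x(f)$.

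If $f$ is also non-degenerate in $x$, then in the same way
$\pi(Q_x) \subset Q_y \subset Q_x$ for some permutation $\pi$ of the
coordinates. As $\pi$ has finite order, both inclusions are equalities. This
proves Theorem~\ref{thm:inner}.

\section{Reconstruction of the facets}
\label{Sect3}

Theorem~\ref{thm:inner} sees nothing of the diagram if $\one \in \Gamma_x(f)$,
which is the case for all rational singularities. It also says nothing about
the coefficients of $f$. The next theorem has neither of these drawbacks. In
it we give the vector field $x^p \, \partial/\partial x_j$ the degree
$\langle w,p \rangle - w_j$.

\begin{theorem} \label{thm:main}
Let $f$ be non-degenerate in $x$ and in $y$, and let $y$ be numbered according
to $x$. Let $w$ be a weight, and let $\sigma$ and $\tau$ be the faces of
weight $w$ of $\Gamma_x(f)$ and $\Gamma_y(f)$. Assume that $\sigma$ is thick.
Then
$$ v_{x,w} = v_{y,w}. $$
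In particular, $\sigma$ and $\tau$ lie in the same hyperplane
$\langle w,p \rangle = d$, and $f_\sigma$ is obtained from $f_\tau$ by a
weighted homogeneous automorphism of $\CC^n$.

The same holds without the assumption of thickness if there is no non-zero
weighted homogeneous polynomial vector field $D$ of negative degree with
$D^2 f_\sigma = 0$.
\end{theorem}

\noindent {\em Proof. } By Lemma~\ref{lem:both} it suffices to show that
$v_0 := v_{x,w}$ is $y$-monomial. We retract alternately:
$$ v_1 := r_y(v_0), \quad v_2 := r_x(v_1), \quad v_3 := r_y(v_2), \quad
\ldots $$
Then $v_0 \geq v_1 \geq v_2 \geq \ldots$, and for all $l \geq 0$
\begin{equation} \label{eq:keep}
v_{2l+1}(y_i) = v_{2l}(y_i), \qquad v_{2l+2}(x_j) = v_{2l+1}(x_j).
\end{equation}
For $l \geq 1$ define $\lambda^{(l)} \in \RR^n_+$ by
$$ \lambda^{(l)}_j := w_j - v_{2l}(x_j). $$
If $\lambda^{(1)}=0$, then $v_2=v_0$, hence $v_1=v_0$, and we are done. So
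assume that $\lambda^{(1)} \neq 0$.

Let $c := \min_i w_i$. By induction, each $v_k$ is at least $c$ on the maximal
ideal of $\OO$. Therefore
\begin{equation} \label{eq:K}
\lambda^{(l)}_j = 0 \quad \mbox{for } j \notin K .
\end{equation}
For $p \in \sigma$ we have $v_0(f) = \langle w,p \rangle$ and
$v_{2l}(f) \leq \langle w-\lambda^{(l)},p \rangle$. Hence
\begin{equation} \label{eq:lower}
\langle \lambda^{(l)},p \rangle \leq v_0(f)-v_{2l}(f)
\quad \mbox{for all } p \in \sigma .
\end{equation}
Since $f$ is non-degenerate in both coordinate systems, Lemma~\ref{lem:key}
applies to each of the retractions. We use it to bound the right-hand side
of (\ref{eq:lower}).

First assume that condition a) holds. We apply (\ref{eq:sum}) to the first two
retractions. With (\ref{eq:keep}) we get
$$ v_0(f)-v_2(f) \leq \sum_j v_0(x_j) - \sum_i v_0(y_i)
+ \sum_i v_1(y_i) - \sum_j v_1(x_j) = \langle \lambda^{(1)},\one \rangle . $$
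So $\langle \lambda^{(1)},p-\one \rangle \leq 0$ for all $p \in \sigma$. In
view of (\ref{eq:K}), this contradicts a).

Now assume that condition b) holds. Put $M_l := \max_j \lambda^{(l)}_j$. Then
$$ 0 < M_1 \leq M_2 \leq \ldots \leq \max_j w_j . $$
For $l \geq 0$ we obtain from (\ref{eq:max}) and (\ref{eq:keep})
\begin{equation} \label{eq:even}
v_{2l}(f)-v_{2l+1}(f) \leq
\max_j \, \bigl( v_{2l}(x_j)-v_{2l+2}(x_j) \bigr) \leq M_{l+1}.
\end{equation}
We claim that for $l \geq 1$ we also have
\begin{equation} \label{eq:odd}
v_{2l-1}(f)-v_{2l}(f) \leq
\max_i \, \bigl( v_{2l-1}(y_i)-v_{2l}(y_i) \bigr) \leq M_{l+1}.
\end{equation}
The first inequality is (\ref{eq:max}) with $x$ and $y$ exchanged. For the
second one fix $i$. Since
$\sum_j \frac{\partial y_i}{\partial x_j}\frac{\partial x_j}{\partial y_i}=1$,
there is an index $j$ for which both factors are non-zero at the origin. We
apply (\ref{eq:linear}) to the $x$-monomial valuation $v_0$ and, with $x$ and
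$y$ exchanged, to the $y$-monomial valuation $v_{2l+1}$. This gives
$$ v_{2l-1}(y_i) \leq v_0(y_i) \leq w_j , $$
$$ v_{2l}(y_i) = v_{2l+1}(y_i) \geq v_{2l+1}(x_j) = v_{2l+2}(x_j). $$
Hence $v_{2l-1}(y_i)-v_{2l}(y_i) \leq \lambda^{(l+1)}_j$, and (\ref{eq:odd})
follows.

By (\ref{eq:K}) the maximum $M_l$ is attained at an index $j \in K$. We take a
point $p \in \sigma$ with $p_j \geq 6$ in (\ref{eq:lower}) and add the
inequalities (\ref{eq:even}) and (\ref{eq:odd}) for the first $2l$
retractions. We get
\begin{equation} \label{eq:six}
6 M_l \leq v_0(f)-v_{2l}(f) \leq 2(M_1+\ldots+M_l) + M_{l+1}
\end{equation}
for all $l \geq 1$. As the sequence $(M_l)$ is bounded, there is a smallest
$l$ with $M_{l+1} \leq 2M_l$. For this $l$ we have $M_k \leq 2^{k-l}M_l$ for
all $k \leq l$, and so $M_1+\ldots+M_l < 2M_l$. Then the right-hand side of
(\ref{eq:six}) is less than $6M_l$. This is a contradiction.

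Finally we prove the last assertion. We use the notation of
Lemma~\ref{lem:key} for $v=v_0$. Expand the vector fields $\xi_i$ in the
coordinates $x$. The lowest degree which occurs in them is $-\delta \leq 0$.
Let $D_i$ be the component of degree $-\delta$ of $\xi_i$. If $\delta > 0$,
then by (\ref{eq:xi'})
$$ v(\xi_i^2 f) \geq v'(f) \geq v(f)-\delta > v(f)-2\delta . $$
The component of weight $v(f)-2\delta$ of $\xi_i^2 f$ is $D_i^2 f_\sigma$. So
$D_i^2 f_\sigma = 0$ for all $i$. Since some $D_i$ is non-zero, this is
excluded. Hence $\delta=0$. Then $D_i \bar{y}_i = \bar{y}_i$ and
$D_i \bar{y}_k = 0$ for $k \neq i$. The monomials in
$\bar{y}_1,\ldots,\bar{y}_n$ are common eigenvectors of the $D_i$ with
distinct systems of eigenvalues, so they are linearly independent. This means
that $v$ is $y$-monomial. This finishes the proof of Theorem~\ref{thm:main}.

\addvspace{3mm}

Thus a face can fail to be an invariant only if its polynomial has degree at
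most 5 in some variable and, in addition, degree at most 1 along the flow of a
vector field of negative degree. If all facets are thick, then the whole
polyhedron can be reconstructed.

\begin{corollary} \label{cor:largest}
Let $f$ be non-degenerate in $x$. Assume that $\Gamma_x(f)$ is convenient and
that all its compact facets are thick. Let $y$ be any coordinate system,
numbered according to $x$, in which $f$ is non-degenerate. Then:
\begin{itemize}
\item[{\rm (i)}] $\Gamma_y(f) \subset \Gamma_x(f)$. Equality holds if
$\Gamma_y(f)$ is also convenient with thick compact facets.
\item[{\rm (ii)}] Each monomial $x^p$ occurring in $y_j$ satisfies
$\langle w,p \rangle \geq w_j$ for the weights $w$ of all compact facets of
$\Gamma_x(f)$.
\end{itemize}
In particular, $\Gamma_x(f)$ is determined by the singularity up to a
permutation, as the largest polyhedron for which $f$ is non-degenerate.
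\end{corollary}

\noindent {\em Proof. } A convenient Newton polyhedron is the intersection of
$\RR^n_+$ with the half-spaces defined by its compact facets. So
Theorem~\ref{thm:main} gives the inclusion and (ii). By the same theorem, the
valuation of a thick facet of $\Gamma_y(f)$ is $x$-monomial. By
Lemma~\ref{lem:both} it has the same weight in $x$ and in $y$. This gives the
opposite inclusion under the additional hypothesis and proves
Corollary~\ref{cor:largest}.

\addvspace{3mm}

In these results one cannot replace analytic equivalence by a deformation with
constant Milnor number. Let $n=3$ and let $\ell \neq 0$ be a linear form in
$x_2,x_3$. Let $V_\ell$ be the space of forms of degree 7 which are singular
at $P=(1:0:0)$ and $Q=(0:1:0)$, with local quadratic parts in $\CC\ell^2$ and
$\CC x_1^2$ respectively. The 3-jets at $P$ and $Q$ involve disjoint sets of
monomials, and $V_\ell$ contains $x_3^7$ and $x_1^3x_2^4$. By Bertini's
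theorem, a general member defines a curve with ordinary cusps at $P$ and $Q$
and no other singular points. Adding a general form of degree 8, we get a
superisolated singularity with Milnor number $6^3+4$, see \cite{Luengo}. As
$\ell$ varies, these germs form a connected family.

For $\ell = x_2$ and $\ell = x_3$ the space $V_\ell$ is spanned by monomials,
so the general germ is non-degenerate. The weights of the compact facets are
\begin{eqnarray*}
(1,1,1), \ (6,9,8), \ (9,6,8) & & \mbox{for } \ell = x_2, \\
(1,1,1), \ (6,8,9), \ (9,6,8) & & \mbox{for } \ell = x_3.
\end{eqnarray*}
All these facets satisfy a), but no permutation of the coordinates takes the
first list to the second.

\section{A singularity with two Newton polyhedra}
\label{Sect4}

By Kouchnirenko's theorem \cite{Kouchnirenko}, the non-degenerate principal
parts with a given convenient polyhedron $\Gamma$ form a non-empty Zariski
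open set, and the corresponding germs all have the same finite Milnor number.
It is called the {\em Newton number} of $\Gamma$.

Facets which are not thick can change for trivial reasons. For instance,
$x_1^3+x_2^3$ and $x_1^2x_2+x_2^3+x_1^k$, $k \geq 4$, define the same
singularity. The following relation disregards changes of this kind. The moves
of \cite{BN} are also inclusions which preserve the Newton number.

\addvspace{3mm}

\noindent {\bf Definition } {\em Equivalence} of convenient Newton polyhedra
is the equivalence relation generated by the permutations of the coordinates
and by the inclusions $\Gamma \subset \Gamma'$ of polyhedra with the same
Newton number.

\begin{theorem} \label{thm:example}
For every $n \geq 4$ there is an isolated singularity $f \in \OO$ of
multiplicity three which is non-degenerate in two coordinate systems $x$ and
$y$ such that $\Gamma_x(f)$ and $\Gamma_y(f)$ are convenient and not
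equivalent.
\end{theorem}

For the proof we need numbers which do not change under the inclusions in the
definition. For a convenient Newton polyhedron $\Gamma$ and a point $m$ with
positive coordinates put
$$ \rho_\Gamma(m) := \max \{ t>0 \, | \, m/t \in \Gamma \}. $$
Let $N_\Gamma^\beta \subset \OO$ be the ideal generated by the monomials $x^p$
with $\rho_\Gamma(p+\one) > \beta$. It has finite codimension and contains no
other monomials. Let $J(g)$ denote the Jacobian ideal of $g$. We use two known
facts about the spectrum of an isolated singularity, normalized to lie in the
interval $(0,n)$:
\begin{itemize}
\item If $g$ is non-degenerate with convenient polyhedron $\Gamma$, then
$\dim \OO/(J(g)+N_\Gamma^\beta)$ is the number of spectral numbers of $g$
which are at most $\beta$ (M.~Saito \cite{MSaito}).
\item The spectrum is constant in a family with constant Milnor number
(A.~N.~Varchenko \cite{Varchenko82}).
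\end{itemize}

\begin{lemma} \label{lem:low}
Let $\Gamma \subset \Gamma'$ be convenient Newton polyhedra with the same
Newton number. Let $w$ be a weight with $\langle w,p \rangle \geq d$ for all
$p \in \Gamma$. If $m \in \ZZ^n$ has positive coordinates and
$$ \langle w, m-\one \rangle < d - \max_j w_j , $$
then $\rho_\Gamma(m) = \rho_{\Gamma'}(m)$.
\end{lemma}

\noindent {\em Proof. } Let $g$ and $g'$ be non-degenerate polynomials with
polyhedra $\Gamma$ and $\Gamma'$. For small $t \neq 0$ the polynomial
$g_t := g+tg'$ is non-degenerate with polyhedron $\Gamma'$. So the family
$g_t$ has constant Milnor number near $t=0$. Put $\beta := \rho_\Gamma(m)$,
$N := N_\Gamma^\beta$, and $N' := N_{\Gamma'}^\beta$. By semicontinuity and
because $N \subset N'$, we have for small $t \neq 0$
$$ \dim \OO/(J(g_t)+N') \leq \dim \OO/(J(g)+N') \leq \dim \OO/(J(g)+N). $$
The outer terms are equal by the two facts above. Hence
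$N' \subset J(g)+N$.

Every monomial occurring in an element of $J(g)$ has weight at least
$d-\max_j w_j$. So $x^{m-\one}$ does not occur in any element of $J(g)$. By
the choice of $\beta$, it does not occur in any element of $N$ either.
Therefore $x^{m-\one} \notin N'$, that is, $\rho_{\Gamma'}(m) \leq \beta$. The
opposite inequality follows from $\Gamma \subset \Gamma'$. This proves
Lemma~\ref{lem:low}.

\addvspace{3mm}

\noindent {\em Proof of Theorem~\ref{thm:example}. } Let $q_5,\ldots,q_n$ be
distinct primes greater than 5, let $R$ be a general form of degree 10 in four
variables, and let $\varphi := x_1^2+x_2^2$. We put
$$ f := x_2 \bigl( x_4(x_3-x_1\varphi)+x_3^2 \bigr) + R(x_1,x_2,x_3,x_4)
+ \sum_{j \geq 5} x_j^{q_j}. $$
Define new coordinates by
$$ y_3 := x_3+(1-x_1)\varphi, \qquad y_4 := x_4+(1-x_1)(x_3+x_1y_3), $$
and $y_j := x_j$ for $j \neq 3,4$. For $s := x_3-x_1\varphi = y_3-\varphi$ we
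have $x_3-x_1y_3 = (1-x_1)s$, and therefore $x_4s+x_3^2 = y_4s+y_1^2y_3^2$.
(The two sides are obtained by applying the trick of \cite{Stevens} to
$(x_1\varphi)^2$ and to $x_1^2 \cdot \varphi^2$.) Hence
$$ f = y_2 \bigl( y_4(y_3-y_1^2-y_2^2)+y_1^2y_3^2 \bigr)
+ R(y_1,y_2,y_3,y_4-y_3) + \sum_{j \geq 5} y_j^{q_j} + \ldots, $$
where the dots stand for terms of degree at least 11 in $y_1,\ldots,y_4$.
These do not lie on any compact face. Both polyhedra are generated by the
points $10e_1,\ldots,10e_4$, the points $q_je_j$, and four further points in
$\RR^4 \subset \RR^n$, which are listed in Table~\ref{Table1}.

\begin{table}[ht] \centering
\caption{The exponents of low degree} \label{Table1}
\begin{tabular}{|c|cccc|} \hline
$\Gamma_x(f)$ & $(0,1,1,1)$ & $(3,1,0,1)$ & $(1,3,0,1)$ & $(0,1,2,0)$ \\
\hline
$\Gamma_y(f)$ & $(0,1,1,1)$ & $(2,1,0,1)$ & $(0,3,0,1)$ & $(2,1,2,0)$ \\
\hline
\end{tabular}
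\end{table}

We check that $f$ is non-degenerate in $x$. The same argument applies to $y$.
Let $\sigma$ be a compact face. If $\sigma$ contains a point $q_je_j$, then
$x_j \, \partial f_\sigma/\partial x_j$ is a monomial. If $\sigma$ contains
the exponent $p$ of a term $cx^p$ of $R$, write $f_\sigma = h+cx^p$. By
Euler's identity, $f_\sigma$ vanishes at its critical points. So it has a
critical point in $(\CC^\ast)^n$ only if $-c$ is one of the finitely many
critical values of $h/x^p$. This does not happen for general $R$. In the
remaining case the exponents of $f_\sigma$ belong to one row of
Table~\ref{Table1}. They are linearly independent, so again there is no
critical point in $(\CC^\ast)^n$. Thus $f$ is non-degenerate and convenient in
both coordinate systems. In particular, its singularity is isolated. Its
multiplicity is three.

It remains to show that the two polyhedra are not equivalent. Consider the
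weight
$$ w := (2,2,9,12,20/q_5,\ldots,20/q_n) $$
and the hyperplane $H$ given by $\langle w,p \rangle = 20$. For a lattice
point $p \in H \cap \RR^n_+$ and $j \geq 5$, the prime $q_j$ divides $p_j$.
Hence these lattice points are the points $q_je_j$ and the following points of
$\RR^4$:
\begin{itemize}
\item[(I)] $(p_1,p_2,0,0)$ with $p_1+p_2=10$,
\item[(II)] $(p_1,p_2,2,0)$ with $p_1+p_2=1$,
\item[(III)] $(p_1,p_2,0,1)$ with $p_1+p_2=4$.
\end{itemize}
For $k=1,2,3$ let $m_k := (k,5-k,1,1,\ldots,1)$. Then
\begin{equation} \label{eq:mk}
m_k = (k,4-k,0,1) + \frac{1}{2}(0,1,2,0) + \frac{1}{20}(0,10,0,0)
+ \sum_{j \geq 5} \frac{1}{q_j} \, q_je_j .
\end{equation}
Let $\alpha := \frac{31}{20} + \sum_j \frac{1}{q_j}$ be the sum of the
coefficients, and put $a_k := m_k/\alpha \in H$. The point $a_2$ is the
midpoint of $a_1$ and $a_3$.

We claim that a lattice polytope $\Pi \subset H \cap \RR^n_+$ containing $a_1$
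and $a_3$ has a vertex of type (II) and has dimension $n-1$. Write $m_1$ as a
non-negative linear combination of the vertices of $\Pi$. Comparing the
coordinates $p_3,\ldots,p_n$ and the sum $p_1+p_2$, we see that the total
coefficients of the vertices of types (I), (II), (III) are $\frac{1}{20}$,
$\frac{1}{2}$, $1$, and that $q_je_j$ has coefficient $\frac{1}{q_j}$. So
$\Pi$ has a vertex of each of the three types and contains all the points
$q_je_j$. These $n-1$ points and the vector $m_3-m_1 = 2(e_1-e_2)$ span
$\RR^n$. This proves the claim.

Let $\mathcal{C}$ be the set of convenient Newton polyhedra which lie in the
half-space $\langle w,p \rangle \geq 20$ and contain $a_1$ and $a_3$. By
Table~\ref{Table1} and (\ref{eq:mk}) we have $\Gamma_x(f) \in \mathcal{C}$.

Let $\Gamma \subset \Gamma'$ be convenient polyhedra with the same Newton
number, and assume that one of them belongs to $\mathcal{C}$. We show that the
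other one does too. In either case $\langle w,p \rangle \geq 20$ on $\Gamma$.
Since $\langle w,m_k-\one \rangle = 6 < 20-12$, Lemma~\ref{lem:low} gives
$$ \rho_\Gamma(m_k) = \rho_{\Gamma'}(m_k) \quad \mbox{for } k=1,2,3. $$
If $\Gamma' \in \mathcal{C}$, it follows that $a_1,a_3 \in \Gamma$, and so
$\Gamma \in \mathcal{C}$. If $\Gamma \in \mathcal{C}$, then
$\rho_{\Gamma'}(m_2) = \rho_\Gamma(m_2) = \alpha$. So $a_2$ lies on the
boundary of $\Gamma'$. Let $H'$ be a supporting hyperplane of $\Gamma'$ at
$a_2$. Then $\Gamma \cap H \cap H'$ is a compact face of $\Gamma$. It contains
$a_2$, and hence also $a_1$ and $a_3$. By the claim it has dimension $n-1$.
Therefore $H'=H$ and $\Gamma' \in \mathcal{C}$.

So every polyhedron equivalent to $\Gamma_x(f)$ belongs to $\mathcal{C}$ after
a permutation of the coordinates. By the claim, it contains a point of the
form $2e_i+e_j$. But the only lattice point of $\Gamma_y(f)$ with coordinate
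sum 3 is $e_2+e_3+e_4$. This finishes the proof of Theorem~\ref{thm:example}.

\addvspace{3mm}

The polynomial of $f$ on the facet $\Gamma_x(f) \cap H$ has degree 1 in $x_4$.
So the obstruction in the last assertion of Theorem~\ref{thm:main} really
occurs, here with $D = \partial/\partial x_4$.

\end{document}
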